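\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\uu}{\upsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wt}{\mathsf{wt}_e}
\newcommand{\core}{\mathsf{core}_e}
\newcommand{\wtH}{\mathsf{wt}_{\HH}}
\newcommand{\coreH}{\mathsf{core}_{\HH}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\EW}{\widehat{\mathbf{W}}_{\ell}}
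\newcommand{\Abar}{\overline{\mathcal{A}}_e^{\ell}}

\title[Cores and weights by counting nodes]{Cores, weights and blocks of
Ariki-Koike algebras \\ by counting nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10}

\begin{document}

\begin{abstract}
Li and Tan used Uglov's map to attach an $e$-core and an $e$-weight to a
multipartition with an arbitrary multicharge. We give short proofs of their three
main theorems: the behaviour of these invariants on an orbit of the extended affine
Weyl group, the analogue of Nakayama's `Conjecture' for Ariki-Koike algebras, and the
Scopes equivalence of $[w:k]$-pairs with $k \geq w$. The first two follow from
counting the nodes of the Uglov image. This count also shows that the $e$-weight
exceeds its minimum on the orbit by exactly the $e$-weight of the empty
multipartition. The third follows from counting inversions on the abacus.
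\end{abstract}

\maketitle

\section{Introduction}

The Ariki-Koike algebras \cite{AK} deform the group algebras of the complex
reflection groups $G(\ell,1,n)$, and their Specht modules are indexed by
$\ell$-partitions. Lyle and Mathas \cite{LM} showed that the block of a Specht module
is determined by the residues of its nodes. For $\ell = 1$, the same information is
carried by the $e$-core and the $e$-weight of a partition. For general $\ell$, a
weight was introduced by Fayers \cite{Fa} and a core by Jacon and Lecouvey \cite{JL}.
The latter authors apply Uglov's map \cite{Ug}, which turns an $\ell$-partition $\bl$
with a multicharge $\bt$ into a single partition $\UU(\bl;\bt)$, to multicharges in
\[
\Abar := \{ (t_1,\dotsc,t_\ell) \in \Z^\ell \mid
t_1 \leq \dotsb \leq t_\ell \leq t_1+e \}.
\]

Li and Tan \cite{LT} allow any $\bt \in \Z^\ell$, and take $\core(\bl;\bt)$ and
$\wt(\bl;\bt)$ to be the $e$-core and the $e$-weight of $\UU(\bl;\bt)$. They prove
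three main theorems, each of which we reprove here in full.

The first, \cite[Theorem 3.6]{LT}, says that on an orbit of the extended affine Weyl
group $\EW$ the $e$-core is constant, and the $e$-weight is least exactly where the
multicharge lies in $\Abar$. Its proof in \cite{LT} computes the effect on the
$e$-weight of each simple reflection and of a rotation, and then determines which
group elements can carry a reduced multicharge into $\Abar$. We replace both steps by
a comparison of the size of $\UU(\bl;\bt)$ with that of $\UU(\varnothing;\bt)$. This
gives the sharper statement (Theorem \ref{T:orbit})
\[
\wt(\bl;\bt) = \min \wt\bigl((\bl;\bt)^{\EW}\bigr) + \wt(\varnothing;\bt),
\]
in which the last term vanishes exactly on $\Abar$.

The second, \cite[Theorem 4.2 and Corollary 4.4]{LT}, says that the $e$-core and the
least $e$-weight classify the residue multisets, and hence the blocks. It is deduced
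in \cite{LT} from the first theorem, \cite[Corollary 2.27]{JL} and the case
$\ell=1$. We read it off from the same comparison of sizes (Theorem \ref{T:residues}
and Corollary \ref{C:Nakayama}), using neither of the last two results.

The third, \cite[Theorem 4.11]{LT}, says that the blocks in a $[w:k]$-pair with
$k \geq w$ are Scopes equivalent. It is reduced in \cite{LT} to a lemma of Scopes
\cite{Sc}, after a change of multicharge when the residue concerned is $0$. We
observe instead that each pair formed by an addable and a removable $i$-node accounts
for one unit of weight (Lemma \ref{L:product} and Theorem \ref{T:Scopes}). Declercq
and Jacon \cite{DJ} have also given a sufficient condition for Scopes equivalence.
Chuang and Tan \cite{CT} have recently found a necessary and sufficient one, quoting
the first two theorems from \cite{LT}; we do not reprove their criterion.

Several of our ingredients are known. The idea of following one node at a time
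through Uglov's map, and the relation between $\Abar$ and $e$-cores, come from
\cite[Section 2]{JL}. Our argument for the invariance of the $e$-core is a condensed
form of that in \cite{LT}. The inequality in Lemma \ref{L:product} can also be
derived from Fayers's results on removing nodes and on the non-negativity of his
weight \cite{Fa}. What we add is the use of the node count at every multicharge, with
the empty multipartition as base point, and a direct proof of that inequality. Apart
from elementary facts about the abacus, the only result we assume is the theorem of
Lyle and Mathas. As in \cite{LT}, its role is to translate statements about residues
into statements about blocks.

Section \ref{S:comb} sets up the combinatorics. Section \ref{S:core} contains the
node count and the first theorem, and Section \ref{S:blocks} contains the other two.

We fix integers $e \geq 2$ and $\ell \geq 1$. Congruence modulo $e$ is written
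$\equiv_e$. The index $i$ ranges over $\{0,\dotsc,e-1\}$, and subscripts such as
$i \pm 1$ are read modulo $e$.

\section{Combinatorics of $\beta$-sets and multipartitions} \label{S:comb}

This section collects the definitions, which agree with those of \cite{LT}. The first
two subsections are classical; see \cite[Section 2.7]{JK}.

\subsection{$\beta$-sets and abaci}

A subset $X$ of $\Z$ is a \emph{$\beta$-set} if it is bounded above and its
complement is bounded below. We call its elements \emph{beads} and all other integers
\emph{gaps}. On the $e$-abacus, a position $x \equiv_e i$ lies on \emph{runner} $i$,
directly below $x-e$. Put
\[
\kappa_i(X) := |\{ x \in X \mid x \geq 0,\ x \equiv_e i \}|
- |\{ x \notin X \mid x < 0,\ x \equiv_e i \}|,
\]
and call $\sum_i \kappa_i(X)$ the \emph{charge} of $X$. A new bead placed anywhere on
runner $i$ raises $\kappa_i$ by $1$. Translating $X$ by $e$ raises every $\kappa_i$
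by $1$.

A \emph{slide} moves a bead into a gap directly above it. An \emph{inversion} of $X$
is a pair consisting of a bead and a gap anywhere above it on the same runner. A
slide preserves every $\kappa_i$ and lowers the number of inversions by exactly one.
Sliding for as long as possible therefore leads to
\begin{equation} \label{E:core}
\core(X) := \{ ae+i \mid 0 \leq i < e,\ a < \kappa_i(X) \},
\end{equation}
and the number $\wt(X)$ of slides made is the number of inversions of $X$.

\subsection{Partitions}

Let $\PP$ be the set of partitions. For $t \in \Z$, the map
\[
\lambda \mapsto \beta_t(\lambda) := \{ \lambda_a + t - a \mid a \geq 1 \}
\]
is a bijection from $\PP$ to the $\beta$-sets of charge $t$. We write
$\beta^{-1}(X)$ for the partition corresponding to $X$. It is unchanged when $X$ is
translated, and its size changes by $y-x$ when a bead $x$ is moved to a gap $y$. For
$\lambda = \beta^{-1}(X)$, set $\core(\lambda) := \beta^{-1}(\core(X))$ and
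$\wt(\lambda) := \wt(X)$. Each slide lowers the size by $e$, so
\begin{equation} \label{E:size}
|\lambda| = |\core(\lambda)| + e\,\wt(\lambda).
\end{equation}

\subsection{Multipartitions}

Let $\bl = (\lambda^{(1)},\dotsc,\lambda^{(\ell)}) \in \PP^\ell$ and
$\bt = (t_1,\dotsc,t_\ell) \in \Z^\ell$, and put
$X_j := \beta_{t_j}(\lambda^{(j)})$. We write $|\bl|$ for the number of nodes of
$\bl$, and $\varnothing$ for the $\ell$-partition with no nodes. A node in row $a$
and column $b$ of the $j$-th component is an \emph{$i$-node}, or has \emph{residue}
$i$, if $b-a+t_j \equiv_e i$. Let $c_i(\bl;\bt)$ be the number of $i$-nodes of $\bl$.

The addable $i$-nodes of $\bl$ correspond to the pairs $(x,j)$ with $x \equiv_e i$,
$x-1 \in X_j$ and $x \notin X_j$. Adding such a node moves a bead of $X_j$ from $x-1$
to $x$. Likewise, the removable $i$-nodes correspond to the pairs $(x,j)$ with
$x \equiv_e i$, $x-1 \notin X_j$ and $x \in X_j$.

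\subsection{Uglov's map}

For $1 \leq j \leq \ell$, let
\[
\uu_j(ae+b) := (a\ell+\ell-j)e + b \qquad (a \in \Z,\ 0 \leq b < e).
\]
Uglov's map sends $(X_1,\dotsc,X_\ell)$ to the $\beta$-set
$\bigcup_j \uu_j(X_j)$.

\begin{lem} \label{L:Uglov} \hfill
\begin{enumerate}
\item The map $(x,j) \mapsto \uu_j(x)$ is a bijection
$\Z \times \{1,\dotsc,\ell\} \to \Z$. Moreover $\uu_j(x) \equiv_e x$, and
$\uu_j(x) < 0$ if and only if $x < 0$.
\item The position directly above $\uu_j(x)$ is $\uu_{j+1}(x)$ if $j<\ell$, and
$\uu_1(x-e)$ if $j = \ell$.
\item The difference $\uu_j(x) - \uu_j(x-1)$ is $1 + e(\ell-1)$ if $x \equiv_e 0$,
and $1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Every integer is uniquely of the form $a\ell+\ell-j$, and is negative exactly when
$a$ is. This gives (1). Subtracting $1$ from it replaces $(a,j)$ by $(a,j+1)$ if
$j<\ell$, and by $(a-1,1)$ if $j=\ell$. This gives (2). In passing from $x-1$ to $x$,
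either $b$ rises by $1$, or $x \equiv_e 0$ and $a$ rises by $1$ while $b$ falls by
$e-1$. This gives (3).
\end{proof}

\subsection{The extended affine Weyl group}

The group $\EW = \Z^\ell \rtimes \mathfrak{S}_\ell$ acts on
$\PP^\ell \times \Z^\ell$ by permuting the $\ell$ pairs $(\lambda^{(j)},t_j)$ and
adding arbitrary multiples of $e$ to the $t_j$. We denote the orbit of $(\bl;\bt)$ by
$(\bl;\bt)^{\EW}$. These operations do not change residues, so the numbers of
$i$-nodes, of addable $i$-nodes and of removable $i$-nodes are constant on orbits.
Every orbit has a member with multicharge in $\Abar$: reduce the $t_j$ modulo $e$ and
sort them.

\section{Cores and weights of multipartitions} \label{S:core}

We now compare a multipartition with the empty one at the same multicharge, and
deduce the first theorem.

\begin{Def}[{\cite[Definition 3.1]{LT}}]
For $(\bl;\bt) \in \PP^\ell \times \Z^\ell$, let
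\[
X(\bl;\bt) := \bigcup_{j=1}^{\ell} \uu_j(\beta_{t_j}(\lambda^{(j)}))
\qquad \text{and} \qquad \UU(\bl;\bt) := \beta^{-1}(X(\bl;\bt)).
\]
The $e$-core and the $e$-weight of the partition $\UU(\bl;\bt)$ are denoted by
$\core(\bl;\bt)$ and $\wt(\bl;\bt)$.
\end{Def}

Write $\kappa_i(\bl;\bt)$ for $\kappa_i(X(\bl;\bt))$. By Lemma \ref{L:Uglov}(1),
\begin{equation} \label{E:additive}
\kappa_i(\bl;\bt) = \sum_{j=1}^{\ell} \kappa_i(\beta_{t_j}(\lambda^{(j)})).
\end{equation}
In particular, $X(\bl;\bt)$ has charge $t_1 + \dotsb + t_\ell$.

\begin{prop} \label{P:count}
Let $(\bl;\bt) \in \PP^\ell \times \Z^\ell$, and write $c_i = c_i(\bl;\bt)$. Then:
\begin{enumerate}
\item $\kappa_i(\bl;\bt) = \kappa_i(\varnothing;\bt) + c_i - c_{i+1}$ for all $i$;
\item $|\UU(\bl;\bt)| = |\UU(\varnothing;\bt)| + |\bl| + e(\ell-1)c_0$;
\item $\wt(\varnothing;\bt) = 0$ if and only if $\bt \in \Abar$.
\end{enumerate}
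\end{prop}

\begin{proof}
Build $\bl$ from $\varnothing$ one node at a time. Adding an $i$-node moves one bead
of the Uglov image from $\uu_j(x-1)$ to $\uu_j(x)$, for some $j$ and some
$x \equiv_e i$. This bead passes from runner $i-1$ to runner $i$, which proves (1).
By Lemma \ref{L:Uglov}(3) it advances by $1$, and by a further $e(\ell-1)$ if $i=0$,
which proves (2).

The $e$-weight is zero exactly when every bead has a bead directly above it. The
beads of $X(\varnothing;\bt)$ are the $\uu_j(x)$ with $x<t_j$. By Lemma
\ref{L:Uglov}(2), the condition therefore reads $t_j \leq t_{j+1}$ for $j<\ell$, and
$t_\ell - e \leq t_1$. This proves (3).
\end{proof}

\begin{thm} \label{T:orbit}
Let $(\bl;\bt) \in \PP^\ell \times \Z^\ell$ and $(\bmu;\bu) \in (\bl;\bt)^{\EW}$.
Then:
\begin{enumerate}
\item $\core(\bmu;\bu) = \core(\bl;\bt)$;
\item $\wt(\bmu;\bu) = \min \wt\bigl((\bl;\bt)^{\EW}\bigr) + \wt(\varnothing;\bu)$.
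\end{enumerate}
In particular, $\wt(\bmu;\bu) = \min \wt\bigl((\bl;\bt)^{\EW}\bigr)$ if and only if
$\bu \in \Abar$.
\end{thm}

\begin{proof}
By \eqref{E:additive}, permuting the components changes no $\kappa_i(\bl;\bt)$, and
adding $e$ to one $t_j$ raises them all by $1$. The $\beta$-set \eqref{E:core} is
thus only translated, and (1) follows.

Put $d(\bl;\bt) := \wt(\bl;\bt) - \wt(\varnothing;\bt)$. Substituting \eqref{E:size}
into Proposition \ref{P:count}(2) gives
\begin{equation} \label{E:key}
e\,d(\bl;\bt) = |\bl| + e(\ell-1)\,c_0(\bl;\bt)
- |\core(\bl;\bt)| + |\core(\varnothing;\bt)|.
\end{equation}
All four terms on the right are $\EW$-invariant, the last two by (1). Hence
\[
\wt(\bmu;\bu) = d(\bl;\bt) + \wt(\varnothing;\bu).
\]
The last term is non-negative, and by Proposition \ref{P:count}(3) it vanishes
exactly when $\bu \in \Abar$. This happens somewhere on the orbit, so the minimum is
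$d(\bl;\bt)$. Both remaining assertions follow.
\end{proof}

\begin{eg}
Let $e = \ell = 3$, $\bl = ((1),(1,1),(2))$ and $\bt = (-1,2,1)$. Then
$\UU(\bl;\bt) = (4,4,3,1)$ has $3$-core $(4,2)$ and $3$-weight $2$, while
$\UU(\varnothing;\bt) = (3,3,1)$ has $3$-weight $1$. The least $3$-weight on the
orbit is therefore $1$. It is attained at $\bmu = ((2),(1),(1,1))$ and
$\bu = (1,2,2)$, where $\UU(\bmu;\bu) = (4,2,1,1,1)$.
\end{eg}

\section{Blocks of Ariki-Koike algebras} \label{S:blocks}

We turn to the classification of blocks and to Scopes equivalence. Fix
$\br \in \Z^\ell$, a field $\mathbb{F}$, and a primitive $e$-th root of unity
$q \in \mathbb{F}$. Let $\HH_n$ be the Ariki-Koike algebra of $G(\ell,1,n)$ over
$\mathbb{F}$ with quantum parameter $q$ and cyclotomic parameters
$q^{r_1},\dotsc,q^{r_\ell}$, where $\HH_0 = \mathbb{F}$. Each $\bl \in \PP^\ell$
labels a Specht module of $\HH_{|\bl|}$ \cite{DJM}, and $\bl$ is said to lie in the
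block containing that module. Residues are taken with respect to $\br$, and we
abbreviate $c_i(\bl;\br)$ to $c_i(\bl)$.

\begin{thm}[{\cite[Theorem 2.11]{LM}}] \label{T:LM}
Let $\bl,\bmu \in \PP^\ell$ have size $n$. They lie in the same block of $\HH_n$
exactly when $c_i(\bl) = c_i(\bmu)$ for all $i$.
\end{thm}

As in \cite{LT}, put
\[
\coreH(\bl) := \core(\bl;\br) \qquad \text{and} \qquad
\wtH(\bl) := \min \wt\bigl((\bl;\br)^{\EW}\bigr).
\]
By Theorem \ref{T:orbit}(2), $\wtH(\bl)$ is the number $d(\bl;\br)$ computed by
\eqref{E:key}.

\begin{thm} \label{T:residues}
Let $\bl,\bmu \in \PP^\ell$. Then $c_i(\bl) = c_i(\bmu)$ for all $i$ if and only if
$\coreH(\bl) = \coreH(\bmu)$ and $\wtH(\bl) = \wtH(\bmu)$.
\end{thm}

\begin{proof}
The $\beta$-sets $X(\bl;\br)$ and $X(\bmu;\br)$ have the same charge. So by
\eqref{E:core}, the two cores agree if and only if
$\kappa_i(\bl;\br) = \kappa_i(\bmu;\br)$ for all $i$. By Proposition
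\ref{P:count}(1), this holds if and only if $c_i(\bl) - c_i(\bmu)$ is an integer $m$
independent of $i$. In that case $|\bl| - |\bmu| = em$, and \eqref{E:key} gives
\[
\wtH(\bl) - \wtH(\bmu) = m + (\ell-1)m = \ell m.
\]
The weights then agree if and only if $m=0$.
\end{proof}

Since the numbers $c_i(\bl)$ add up to $|\bl|$, Theorems \ref{T:LM} and
\ref{T:residues} yield the analogue of Nakayama's `Conjecture', with no hypothesis on
sizes.

\begin{cor} \label{C:Nakayama}
Two $\ell$-partitions $\bl$ and $\bmu$ lie in the same block of some $\HH_n$ if and
only if $\coreH(\bl) = \coreH(\bmu)$ and $\wtH(\bl) = \wtH(\bmu)$.
\end{cor}

For a block $B$, let $\wt(B)$ be the common value of $\wtH(\bl)$ for $\bl$ in $B$.

Let $A_i(\bl)$ and $R_i(\bl)$ be the numbers of addable and of removable $i$-nodes of
$\bl$. To define $[w:k]$-pairs, we need the known fact \cite{Fa} that their
difference is constant on a block. If $\chi_X$ is the indicator function of a
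$\beta$-set $X$, then
$\kappa_i(X) = \sum_{x \equiv_e i} (\chi_X(x) - \chi_{\Z_{<0}}(x))$, and so
\[
\sum_{x \equiv_e i} \bigl(\chi_X(x) - \chi_X(x-1)\bigr)
= \kappa_i(X) - \kappa_{i-1}(X) - \delta_{i0},
\]
where $\delta_{i0}$ is the Kronecker delta. Summing over the components of $\bl$
gives
\[
R_i(\bl) - A_i(\bl) = \kappa_i(\bl;\br) - \kappa_{i-1}(\bl;\br) - \ell\delta_{i0}.
\]
By Proposition \ref{P:count}(1), this depends only on the block $B$ of $\bl$. We
denote it by $h_i(B)$.

Interchanging the positions $x-1$ and $x$, for all $x \equiv_e i$ and in every
$\beta_{r_j}(\lambda^{(j)})$, defines an involution $\bl \mapsto \cs_i \bullet \bl$.
It adds all addable $i$-nodes and removes all removable ones, so it lowers $c_i$ by
$h_i(B)$ and fixes the other residue counts. It therefore carries $B$ onto a block
$\cs_i \bullet B$, which differs from $B$ exactly when $h_i(B) \neq 0$. By Lemma
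\ref{L:Uglov}(3), it exchanges runners $i-1$ and $i$ of $X(\bl;\br)$ by a
translation. This preserves the number of inversions, so
$\wt(\cs_i \bullet B) = \wt(B)$ by Theorem \ref{T:orbit}(2).

\begin{Def}[{see \cite[Section 4]{LT}}]
Suppose that $h_i(B) \neq 0$. Then $B$ and $\cs_i \bullet B$ form a
\emph{$[w:k]$-pair}, where $w = \wt(B)$ and $k = |h_i(B)|$. \emph{Scopes equivalence}
is the equivalence relation generated by those pairs for which $A_i$ vanishes on all
of $B$, or $R_i$ vanishes on all of $B$.
\end{Def}

\begin{lem} \label{L:product}
For every $\bl \in \PP^\ell$ and every $i$, we have
$A_i(\bl)\,R_i(\bl) \leq \wtH(\bl)$.
\end{lem}

\begin{proof}
Let $(\bmu;\bu) \in (\bl;\br)^{\EW}$ have least $e$-weight, so that $X(\bmu;\bu)$ has
$\wtH(\bl)$ inversions. There are $A_i(\bl)R_i(\bl)$ ways to choose a removable
$i$-node $(x,j)$ and an addable $i$-node $(y,j')$ of $(\bmu;\bu)$. For each choice,
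$X(\bmu;\bu)$ has
\begin{itemize}
\item a bead $\uu_j(x)$ and a gap $\uu_{j'}(y)$ on runner $i$;
\item a gap $\uu_j(x-1)$ and a bead $\uu_{j'}(y-1)$ on runner $i-1$.
\end{itemize}
By Lemma \ref{L:Uglov}(3), $\uu_j(x) - \uu_{j'}(y) = \uu_j(x-1) - \uu_{j'}(y-1)$.
Hence exactly one of these two pairs is an inversion. This inversion determines the
two chosen nodes, by Lemma \ref{L:Uglov}(1) and because runners $i-1$ and $i$ are
distinct.
\end{proof}

\begin{thm} \label{T:Scopes}
The two blocks of a $[w:k]$-pair with $k \geq w$ are Scopes equivalent.
\end{thm}

\begin{proof}
Let the blocks be $B$ and $\cs_i \bullet B$, and let $\bl$ lie in $B$. The integers
$A_i(\bl)$ and $R_i(\bl)$ differ by $k$. If both were positive, their product would
be at least $k+1 > w$, contrary to Lemma \ref{L:product}. So the smaller one is zero.
The sign of $h_i(B)$ decides which is smaller, independently of $\bl$.
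\end{proof}

We close with a consequence of \eqref{E:key} that was not needed above.

\begin{rem}
Li and Tan deduce from \cite[Theorem 3.4]{JL} that $\wtH$ is Fayers's weight. This
can also be checked directly. For a $\beta$-set $X$ of charge $s$, the sum of the
non-negative beads minus the sum of the negative gaps is
$|\beta^{-1}(X)| + \binom{s}{2}$, as one sees by adding one node at a time. Applying
this to \eqref{E:core} gives
\[
|\beta^{-1}(\core(X))| + \tbinom{s}{2}
= \sum_i \Bigl( e\tbinom{\kappa_i(X)}{2} + i\,\kappa_i(X) \Bigr).
\]
Write $c_i = c_i(\bl)$ and $g_i = c_i - c_{i+1}$, so that $\sum_i g_i = 0$. By
Proposition \ref{P:count}(1),
\[
|\core(\bl;\br)| - |\core(\varnothing;\br)|
= e\sum_i \kappa_i(\varnothing;\br)\,g_i + \frac{e}{2}\sum_i g_i^2 + \sum_i i\,g_i.
\]
The last sum is $|\bl| - ec_0$. If $r_j = ae+b$ with $0 \leq b < e$, then the $j$-th
component contributes $a+1$ to $\kappa_i(\varnothing;\br)$ for $i<b$, and $a$ for
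$i \geq b$. The first sum therefore telescopes to $\sum_j (c_0 - c_{r_j})$. Now
\eqref{E:key} becomes
\[
\wtH(\bl) = \sum_{j=1}^{\ell} c_{r_j} - \frac12 \sum_i (c_i - c_{i+1})^2,
\]
and the right-hand side is the definition of weight in \cite{Fa}.
\end{rem}

\end{document}
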